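\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\title{Derivator Six-Functor-Formalisms --- A Short Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{MAIN}[LEMMA]{Main Theorem}
\newtheorem{FUND}[LEMMA]{Fundamental Lemma}
\newtheorem{PROP}[LEMMA]{Proposition}
\newtheorem{COR}[LEMMA]{Corollary}
\newtheorem{DEF}[LEMMA]{Definition}
\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{.}{.5em}{\thmnumber{#2}}
\theoremstyle{bare}
\newtheorem{PAR}[LEMMA]{}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
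\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\maketitle

\section*{Abstract}

H\"ormann has shown that a fibered multiderivator encoding $f^*$, $f_*$, $\otimes$ and $\mathcal{HOM}$ extends, under the expected axioms, to a derivator six-functor-formalism. We give a short proof. An object $E$ is recorded by the diagram of all its transforms $f_!g^*E$. Correspondences then act by restriction along functors, which makes their functoriality automatic. Only single morphisms, never diagrams, have to be compactified.

\tableofcontents

\section{Introduction}

A six-functor-formalism on a category $\cS$ assigns a category $\cD_S$ to each object and a functor
\[ f_!\,(g_1^*-\otimes\cdots\otimes g_n^*-) \qquad\text{to each multicorrespondence}\qquad
S_1\times\dots\times S_n\xleftarrow{\ g\ }A\xrightarrow{\ f\ }T. \]
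These functors are compatible with composition and have right adjoints in each variable. The derivator version, introduced by H\"ormann \cite{Hor16}, also provides a category $\EE(I)_X$ of coherent diagrams over every diagram $X\colon I\to\cS^{\cor}$ of correspondences, together with homotopy Kan extensions. The main theorem of \cite{Hor19} produces this structure from coherent diagrams for $f^*$ and $\otimes$ alone. We give a new proof of it. The terminology is recalled in Sections~\ref{SCOMP} and~\ref{SINPUT}.

\medskip\noindent
{\bf Theorem} (cf.\ Main Theorem~\ref{MAINTHM}). {\em Let $\cS$ be a category with compactifications. Let $\DD\to\SSS^{\op}$ be an infinite (symmetric) fibered multiderivator with domain $\Cat$ which satisfies (F1--F6), (F4m), (F5m) and has stable, perfectly generated fibers. Then $\DD$ is equivalent to the restriction of a natural (symmetric) derivator six-functor-formalism
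\[ \EE\to\SSS^{\cor} \]
with domain $\Cat$, in which canonically $p_!\cong p_*$ for proper $p$ and $\iota^!\cong\iota^*$ for embeddings $\iota$.}

\medskip
As in \cite{Hor19}, one still obtains a left fibered multiderivator if the hypothesis on the fibers is dropped. This addendum is proved in Appendix~\ref{APP}, which is not needed for the theorem above. We do not discuss the variants in \cite{Hor19} for smaller domains or for (op)lax morphisms.

\begin{PAR}
The idea is as follows. Let $K_S$ be the category of all correspondences $S\leftarrow A\to T$ with source $S$, a morphism being a square for which $A'\to A\times_TT'$ is proper. An object $E\in\cD_S$ should define a coherent diagram $(A,T)\mapsto f_!g^*E$ of shape $K_S$. Three point-wise conditions single out these diagrams, and we {\em define} $\EE(\cdot)_S$ by those conditions. A correspondence from $S$ to $S'$ acts by restriction along the composition functor $K_{S'}\to K_S$. For a diagram $X$ of correspondences we use the Grothendieck construction of $i\mapsto K_{X_i}$.

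The one substantial point is that $\EE(\cdot)_S$ is equivalent to $\cD_S$ (Fundamental Lemma~\ref{KEY}). For this we equip each object of $K_S$ with all of its compactifications at once. On the resulting category the formula $p_*\iota_\sharp g^*E$ makes sense coherently, and it descends to $K_S$ because compactifications form a cofiltered category.
\end{PAR}

\begin{PAR}
H\"ormann's proof is the only earlier one that we know. It compactifies whole diagrams by induction on degrees, and works over a fourfold twisted arrow category of $I$. It builds the composition of correspondences tree by tree, removes the choices by a localization, and passes from locally finite $I$ to all $I$ by the enlargement technique of \cite{Hor17}. None of these steps occurs here. We keep from \cite{Hor16, Hor19} the plan of cutting $\EE$ out of $\DD$ by point-wise conditions on an auxiliary shape, the class of squares used above, and the use of Brown representability for the right adjoints. Lemmas \ref{GEOM}, \ref{SHARP} and \ref{SHARP2} overlap with \cite[2.4--2.7, 7.9, 7.11]{Hor19}; we prove them anew.
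\end{PAR}

\begin{PAR}
The use of the cofiltered category of compactifications, and the base change computation in Lemma~\ref{KEY}, go back to Deligne \cite{Del73}. For coefficient systems of $\infty$-categories, extension theorems are due to Liu--Zheng \cite{LZ12}, Gaitsgory--Rozenblyum \cite{GR17}, Mann \cite{Man22} and Cnossen--Lenz--Linskens \cite{CLL25}; see \cite{CKN26, RS26, TDL26} for recent related work. They do not apply directly, because $\DD$ is not assumed to come from $\infty$-categories.

Closest in spirit is \cite{CLL25}, whose central result is that the correspondences with source $S$ form the free biadjointable functor on $S$ (see \cite{Mac22} for a one-sided version). Lemma~\ref{KEY} is a Yoneda lemma of the same kind, and we owe this point of view to those articles. It is cheaper to prove because the only $2$-cells we use are proper maps, as in \cite{GR17}, while embeddings enter through a support condition. No spans of spans and no universal $2$-category are needed.
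\end{PAR}

\section{Compactifications}\label{SCOMP}

\begin{PAR}
A {\bf category with compactifications} \cite[2.1]{Hor19} is a category $\cS$ with finite limits and three classes of morphisms, called proper morphisms, embeddings and dense embeddings, such that:
\begin{itemize}
\item[(S0)] Dense embeddings are embeddings. If a composite of two embeddings is dense, so are both.
\item[(S1)] The proper dense embeddings are exactly the isomorphisms.
\item[(S2)] If $g$ lies in one of the three classes, then $f$ lies in that class if and only if $gf$ does.
\item[(S3)] Base change preserves proper morphisms and embeddings.
\item[(S4)] All diagonals $S\to S\times S$ are proper.
\item[(S5)] Every $f\colon A\to T$ has a {\bf compactification}, that is, a factorization $A\xrightarrow{\iota}\ol A\xrightarrow{p}T$ into a dense embedding and a proper morphism.
\end{itemize}
The compactifications of $f$, with morphisms under $A$ and over $T$, form a category $\Comp(f)$.
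\end{PAR}

\begin{LEMMA}\label{GEOM}
\begin{enumerate}
\item If $gf$ is proper, then $f$ is proper. In particular, sections are proper.
\item Embeddings are monomorphisms.
\item Consider a commutative square from a dense embedding $A'\to\ol A'$ to an embedding $A\to\ol A$. If $A'\to A\times_{\ol A}\ol A'$ is proper, then the square is Cartesian.
\item $\Comp(f)$ is cofiltered.
\end{enumerate}
\end{LEMMA}
\begin{proof}
1. Let $f\colon X\to Y$ and $g\colon Y\to Z$. The morphism $Y\times_ZY\to Y\times Y$ is a base change of the diagonal of $Z$, so $Y\to Y\times_ZY$ is proper by (S2--S4). Now $f$ is the composite $X\to X\times_ZY\to Y$ of a base change of this morphism and a base change of $gf$.

2. The relative diagonal of an embedding is a section of an embedding. It is proper by 1 and a dense embedding by (S2) and (S0), hence invertible.

3. The morphism is an embedding by (S3) and (S2), and dense by (S0). Apply (S1).

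4. By 1, (S2) and (S3), the objects proper over $T$ are closed under finite limits in $\cS_{/T}$. If $L$ is the limit of a finite diagram of compactifications, any compactification of $A\to L$ yields a cone over that diagram in $\Comp(f)$.
\end{proof}

\section{The input for the construction}\label{SINPUT}

\begin{PAR}
Let $\cS^{\cor}$ be the symmetric $2$-multicategory of multicorrespondences and their isomorphisms. Let $\SSS^{\cor}(I)$ consist of the pseudo-functors $I\to\cS^{\cor}$, pseudo-natural transformations and modifications. A multimorphism $X_1,\dots,X_n\to Y$ in it is the same as a morphism $\prod X_k\to Y$. A morphism $t\colon T'\to T$ gives a correspondence $[t]=(T\leftarrow T'=T')$. This defines $\SSS^{\op}\to\SSS^{\cor}$, where $\SSS^{\op}(I)$ consists of the functors $I\to\cS^{\op}$. Morphisms between such functors are always written in the direction of $\cS$. We identify iterated products and fiber products along their canonical isomorphisms.
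\end{PAR}

\begin{PAR}
We recall the definitions of \cite{Hor15, Hor16}, for bases whose $2$-morphisms are invertible. A {\bf $2$-pre-multiderivator} assigns $2$-multicategories to small categories, strict functors $\alpha^*$ to functors, and pseudo-natural transformations to natural transformations. It is strictly compatible with composition of functors and with whiskering, and pseudo-functorial in natural transformations. We require
\begin{itemize}
\item[(Der1)] finite disjoint unions go to products ({\bf infinite} means: all disjoint unions);
\item[(Der2)] equivalences are detected point-wise.
\end{itemize}
A strict morphism $\EE\to\BB$ is a {\bf left fibered multiderivator} if the following hold for all $\alpha\colon I\to J$ and $X\in\BB(J)$.
\begin{description}
\item[\rm(FDer0 left)] $\EE(I)\to\BB(I)$ is a $1$-opfibration and $2$-fibration with $1$-categorical fibers, and the resulting push-forward functors $\xi_\bullet$ commute with $\alpha^*$.
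\item[\rm(FDer3 left)] $\alpha^*\colon\EE(J)_X\to\EE(I)_{\alpha^*X}$ has a left adjoint $\alpha_!$.
\item[\rm(FDer4 left)] For $j\in J$ the exchange morphism $\hocolim_{I_{/j}}X(\mu)_\bullet\sigma^*\to j^*\alpha_!$ is invertible. Here $\sigma\colon I_{/j}\to I$ and $\mu\colon\alpha\sigma\Rightarrow j$ come with the comma category.
\item[\rm(FDer5 left)] If $\alpha$ is an opfibration, then in each slot the exchange morphism
\[ \alpha_!(\alpha^*\xi)_\bullet(\alpha^*-,\dots,-,\dots,\alpha^*-)\to\xi_\bullet(-,\dots,\alpha_!-,\dots,-) \]
is invertible.
\end{description}
It is {\bf fibered} if also the right axioms hold. These ask that $\xi_\bullet$ have right adjoints in each slot, which commute with $\alpha^*$ for opfibrations (FDer0 right), that $\alpha^*$ have a right adjoint $\alpha_*$ (FDer3 right) given by the dual formula (FDer4 right), and that the right adjoints of $\xi_\bullet$ commute with $\alpha_*$ (FDer5 right). A {\bf derivator six-functor-formalism} is a fibered multiderivator over $\SSS^{\cor}$.
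\end{PAR}

\begin{PAR}\label{AXIOMS}
Fix an infinite (symmetric) fibered multiderivator $\DD\to\SSS^{\op}$ with domain $\Cat$, and put $\cD_S=\DD(\cdot)_S$. It provides functors $f^*$, $f_*$ and $\otimes$ on diagrams. All three commute with every $\alpha^*$; for $f_*$ this follows by adjunction from (FDer4--5 left). We assume:
\begin{itemize}
\item[(F1)] For a point-wise embedding $\iota$ of diagrams of inverse, locally finite shape,\footnote{A category is inverse if it has a functor to $\mathbb{N}_0$ reflecting identities, and locally finite if each morphism has finitely many factorizations into non-identities. If the opposite convention for ``inverse'' is used, dualize the first paragraph of the proof of Lemma~\ref{SHARP}.} $\iota^*$ commutes with homotopy limits and has a left adjoint $\iota_\sharp$.
\item[(F2)] For an embedding $\iota$ in $\cS$, the functor $\iota_\sharp$ is fully faithful.
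\item[(F3)] For proper $p$, the functor $p_*$ commutes with homotopy colimits.
\item[(F4)] The base change morphism $g^*f_*\to f'_*g'^*$ of a Cartesian square is invertible if $f$ is proper.
\item[(F5)] It is invertible if $g$ is an embedding.
\item[(F6)] If $f$ is proper and $g$ is an embedding, the induced morphism $g_\sharp f'_*\to f_*g'_\sharp$ is invertible.
\item[(F4m)] For proper $p$, the projection formula for $p_*$ holds on both sides of $\otimes$.
\item[(F5m)] For an embedding $\iota$, the functor $\iota^*$ commutes with both internal Homs. Equivalently, the projection formula for $\iota_\sharp$ holds on both sides of $\otimes$.
\end{itemize}
\end{PAR}

\begin{PAR}\label{SUPP}
Let $\iota\colon U\to T$ be an embedding. An object of $\cD_T$ has {\bf support in $U$} if the counit $\iota_\sharp\iota^*\to\id$ is invertible on it. By (F2) this means that it is in the essential image of $\iota_\sharp$. It then has support in every larger $U'$. Moreover:
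\begin{itemize}
\item[(a)] A morphism between objects with support in $U$ is invertible if it is so over $U$.
\item[(b)] $f^*$ takes support in $U$ to support in $f^{-1}U$, by the adjoint of (F5). Hence support in both $U$ and $U'$ implies support in $U\times_TU'$.
\item[(c)] For proper $p$, the functor $p_*$ takes support in $p^{-1}U$ to support in $U$, by (F6).
\item[(d)] A tensor product has support in $U$ if one factor has, by (F5m).
\end{itemize}
\end{PAR}

\begin{PAR}\label{CITED}
Besides the calculus of exchange morphisms we use three standard results.

{\em Finality} (Heller, Cisinski; see \cite[\S3]{GPS14}). Call a category contractible if its nerve is weakly contractible, and call $v\colon C\to C'$ final if all comma categories $c'\backslash v$ are contractible. In any derivator, restriction along a final functor preserves homotopy colimits. Filtered categories are contractible, and right adjoints are final.

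{\em Triangulation} \cite[\S4]{Gro13}. The values of a stable derivator are triangulated, and morphisms that preserve homotopy colimits are exact. Here ``stable'' includes ``strong''. Thus if $\DD$ has stable fibers, that is, if the derivators $C\mapsto\DD(C\times K)_{\pr_2^*Y}$ are stable, then all $\DD(K)_Y$ are triangulated.

{\em Brown representability} \cite[Theorem A]{Kra02}. A triangulated category with coproducts is {\bf perfectly generated} by a set $\mathcal G$ if the functors $\Hom(G,-)$, $G\in\mathcal G$, jointly detect zero objects, and the morphisms that all of them take to surjections are closed under countable coproducts. Every exact, coproduct-preserving functor from such a category to a triangulated category has a right adjoint.
\end{PAR}

\section{Preliminaries for the construction}

We assume that $\cS$ is small. This assumption is removed in the last step of the proof of Main Theorem~\ref{MAINTHM}.

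\begin{LEMMA}\label{DESCENT}
Let $q\colon M\to K$ be a functor with contractible fibers $M_k$. Assume that for all $m\in M$ and $\mu\colon qm\to k$ the category of lifts $m\to m'$ of $\mu$ is contractible, its morphisms being those of $M_k$ under $m$. Then
\[ q^*\colon\DD(K)_Y\to\DD(M)_{q^*Y} \]
is fully faithful for every $Y$. If the $M_k$ are filtered, its essential image consists of the objects that invert all morphisms in the $M_k$.
\end{LEMMA}
\begin{proof}
The assumption on lifts says that $M_k\to M_{/k}$ is final. Hence $(q_!G)_k\cong\hocolim_{M_k}G$. Since $M_k$ is contractible, the counit $q_!q^*\to\id$ is invertible. Now let $M_k$ be filtered, let $G$ invert its morphisms, and let $m\in M_k$. The functor $m\backslash M_k\to M_k$ has filtered comma categories, so it is final. On $m\backslash M_k$ the diagram $G$ is isomorphic to the constant diagram $G_m$. So the unit $G_m\to(q_!G)_k$ is invertible.
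\end{proof}

For a morphism $f\colon A\to T$ of diagrams $K\to\cS^{\op}$, let $K^f$ be the category of pairs $(k,\ol A)$ with $k\in K$ and $\ol A\in\Comp(f_k)$. A morphism $(k,\ol A)\to(k',\ol A')$ is a morphism $\mu\colon k\to k'$ together with a morphism $\ol A'\to\ol A$ compatible with $A(\mu)$ and $T(\mu)$.

\begin{COR}\label{ALLCOMP}
The projection $K^f\to K$ satisfies all assumptions of Lemma~\ref{DESCENT}.
\end{COR}
\begin{proof}
The fibers are the categories $\Comp(f_k)^{\op}$. By Lemma~\ref{GEOM}.1, the lifts of $k\to k'$ with source $(k,\ol A)$ form the category $\Comp(A_{k'}\to\ol A\times_{T_k}T_{k'})^{\op}$. Both are filtered by Lemma~\ref{GEOM}.4.
\end{proof}

\begin{LEMMA}\label{SHARP}
Let $K$ be any small category and $\iota\colon V\to\ol V$ a point-wise embedding of diagrams $K\to\cS^{\op}$. Then $\iota^*$ has a left adjoint $\iota_\sharp$. If all naturality squares of $\iota$ are Cartesian, then $\iota_\sharp$ is computed point-wise.
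\end{LEMMA}
\begin{proof}
We use the usual resolution by chains, cf.\ \cite{Hor17}. Let $N$ be the category of chains $k_0\to\dots\to k_n$ in $K$, with inclusions of subchains as morphisms. It is inverse and locally finite. The last-vertex functor $q\colon N\to K$ satisfies the first two assumptions of Lemma~\ref{DESCENT}. Indeed, write $m\cdot\mu$ for the chain $m$ with $\mu$ appended. On the category of lifts $m\to m'$ of $\mu\colon qm\to k$, the natural inclusions $m'\to m'\cdot\id_k\leftarrow m\cdot\mu$ connect the identity with a constant functor. For the fiber over $k$ use $m'\to m'\cdot\id_k\leftarrow(k)$. So $q^*$ is fully faithful, and $q_!(q^*\iota)_\sharp q^*$ is left adjoint to $\iota^*$.

The exchange morphism $\iota_{k,\sharp}k^*\to k^*\iota_\sharp$ is adjoint to $\iota^*k_*\to k_*\iota_k^*$. At an object $l$ the latter is
\[ \iota_l^*\prod_{\mu\colon l\to k}\ol V(\mu)_*\ \longrightarrow\ \prod_{\mu\colon l\to k}V(\mu)_*\,\iota_k^*, \]
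which is invertible by (F1) and (F5) if the squares are Cartesian.
\end{proof}

\section{The construction (non-multi-case)}

\begin{PAR}
Let $c=(S\leftarrow A\to T)$ and $c'=(S\leftarrow A'\to T)$. A {\bf cell} $c\Rightarrow c'$ is a proper morphism $A'\to A$ over $S\times T$. By (S2) and (S3), cells can be composed and whiskered.

For $X\in\SSS^{\cor}(I)$ define a category $K_X$ as follows. Its objects are the pairs $(i,c)$ of an object $i\in I$ and a correspondence $c=(X_i\leftarrow A\to T)$ with arbitrary target. A morphism $(i,c)\to(i',c')$ is a triple
\[ \alpha\colon i\to i',\qquad t\colon T'\to T,\qquad \theta\colon[t]\circ c\Rightarrow c'\circ X(\alpha), \]
and morphisms are composed by pasting. There are functors
\[ \pi\colon K_X\to I,\quad(i,c)\mapsto i,\qquad\qquad\tau\colon K_X\to\cS^{\op},\quad(i,c)\mapsto T. \]
The first is a fibration with fibers $K_{X_i}$ and Cartesian morphisms
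\begin{equation}\label{CART}
(\alpha,\id,\id)\colon(i,c\circ X(\alpha))\to(i',c).
\end{equation}
When $i$ and $A\to X_i$ are understood, we write $(A,T)$ for $(i,c)$. A morphism $(A,T)\to(A',T')$ in a fiber is thus given by $t\colon T'\to T$ and a proper morphism $A'\to A\times_TT'$ over $X_i\times T'$. For example, every $t$ gives a morphism $(A,T)\to(A\times_TT',T')$. Every factorization $A\to T'\to T$ gives a morphism $(A,T)\to(A,T')$, because the section $A\to A\times_TT'$ is proper.
\end{PAR}

\begin{DEF}
An object $F\in\DD(K_X)_\tau$ is {\bf good} if the following hold for every $i$ and every correspondence $X_i\leftarrow A\to T$.
\begin{itemize}
\item[(G1)] For all $t\colon T'\to T$, the morphism $t^*F(A,T)\to F(A\times_TT',T')$ is invertible.
\item[(G2)] For all factorizations $A\to T'\xrightarrow{p}T$ with $p$ proper, $F(A,T)\to p_*F(A,T')$ is invertible.
\item[(G3)] If $A\to T$ factors through an embedding $U\to T$, then $F(A,T)$ has support in $U$.
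\end{itemize}
We let $\EE(I)_X\subset\DD(K_X)_\tau$ be the full subcategory of good objects.
\end{DEF}

\begin{PAR}\label{UNARY}
The categories $K_X$ are functorial in three ways, each of which leaves $\tau$ unchanged.

A morphism $\xi\colon X\to Y$ in $\SSS^{\cor}(I)$ gives $K(\xi)\colon K_Y\to K_X$, $(i,c)\mapsto(i,c\circ\xi_i)$; on morphisms one pastes with the constraints of $\xi$. This is $2$-functorial in $\xi$. The functor $K(\xi)$ preserves the situations of (G1--G3), so we obtain
\[ \xi_\bullet:=K(\xi)^*\colon\EE(I)_X\to\EE(I)_Y. \]
Let $\EE(I)\to\SSS^{\cor}(I)$ be the associated Grothendieck construction. Its objects are the pairs $(X,F)$ with $F\in\EE(I)_X$. Its morphisms $(X,F)\to(Y,G)$ are the pairs $(\xi,\ \psi\colon\xi_\bullet F\to G)$. Its $2$-morphisms are the isomorphisms $\xi\cong\xi'$ that carry $\psi$ to $\psi'$.

A functor $\alpha\colon I\to J$ and an object $X\in\SSS^{\cor}(J)$ give the projection
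\[ K(\alpha)\colon K_{\alpha^*X}=I\times_JK_X\to K_X. \]
It is strictly functorial in $\alpha$ and commutes with the $K(\xi)$. We put $\alpha^*:=K(\alpha)^*$.

Let $\mu\colon\alpha\Rightarrow\beta$ be a natural transformation, inducing $X(\mu)\colon\alpha^*X\to\beta^*X$. The morphisms (\ref{CART}) over the $\mu_i$ form a natural transformation $K(\mu)\colon K(\alpha)K(X(\mu))\Rightarrow K(\beta)$. Applying $\DD$ gives $X(\mu)_\bullet\alpha^*F\to\beta^*F$, that is, a morphism
\[ \EE(\mu)\colon\alpha^*(X,F)\to\beta^*(X,F). \]
By definition, the morphisms (\ref{CART}) are preserved by $K(\xi)$ up to the constraint of $\xi$, and by composition up to the constraint of $X$. Hence the $2$-morphisms which make $X(\mu)$ pseudo-natural in $X$ and pseudo-functorial in $\mu$ are $2$-morphisms of $\EE(I)$. They satisfy the required equations there, since $2$-morphisms are determined by their images in $\SSS^{\cor}(I)$.

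So far ignoring multimorphisms, we have obtained a strict morphism $\EE\to\SSS^{\cor}$ satisfying (FDer0 left). It inherits (Der2) and the infinite form of (Der1) from $\DD$.
\end{PAR}

For $Y\in\SSS^{\op}(I)$ the fibration $K_Y\to I$ has a section $e$, with $e(i)=(i,\id_{Y_i})$ and $e(\alpha)=(\alpha,Y(\alpha),\id)$. It satisfies $\tau e=Y$.

\begin{FUND}\label{KEY}
For $Y\in\SSS^{\op}(I)$, the functor $e^*\colon\EE(I)_Y\to\DD(I)_Y$ is an equivalence.
\end{FUND}
\begin{proof}
Composing with $[Y(\alpha)]$ does not change the apex of a correspondence. So every morphism of $K_Y$, over any $\alpha$, comes with a proper morphism $A'\to A\times_TT'$. In particular $f\colon A\to T$ is a morphism of diagrams on $K_Y$. Let $q\colon K_Y^f\to K_Y$ be the projection of Corollary~\ref{ALLCOMP}. On $K_Y^f$ we have the tautological morphisms of diagrams
\[ (\pi q)^*Y\xleftarrow{\ g\ }A\xrightarrow{\ \iota\ }\ol A\xrightarrow{\ p\ }T. \]
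The proper morphism $A'\to A\times_TT'$ factors through $A\times_{\ol A}\ol A'$. By Lemma~\ref{GEOM}.1 and~\ref{GEOM}.3 the naturality squares of $\iota$ are therefore Cartesian. By Lemma~\ref{SHARP} the functor
\[ \Lambda:=p_*\,\iota_\sharp\,g^*(\pi q)^*\colon\ \DD(I)_Y\to\DD(K_Y^f)_T \]
exists and is computed point-wise. We show that $q_!\Lambda$ is inverse to $e^*$.

\smallskip
{\em Step 1: $F\cong q_!\Lambda e^*F$, naturally in good $F$.} Let $q_0,q_1\colon K_Y^f\to K_Y$ be the functors with values $(A,A)$ and $(A,\ol A)$. There are natural transformations
\[ e\pi q\Rightarrow q_0\Leftarrow q_1\Leftarrow q \]
lying over $g$, $\iota$ and $p$. They induce isomorphisms
\[ g^*(\pi q)^*e^*F\cong q_0^*F\cong\iota^*q_1^*F,\qquad\iota_\sharp\iota^*q_1^*F\cong q_1^*F,\qquad p_*q_1^*F\cong q^*F \]
by (G1), (G3) and (G2), respectively; note that $A\times_{\ol A}A=A$. So $\Lambda e^*F\cong q^*F$, and $q^*$ is fully faithful.

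\smallskip
{\em Step 2: $\Lambda E\cong q^*q_!\Lambda E$, and $q_!\Lambda E$ is good.} Put $H=\iota_\sharp g^*(\pi q)^*E$, so that $\Lambda E=p_*H$. Consider a morphism
\[ m=(A,\ol A,T)\ \longrightarrow\ m'=(A',\ol A',T') \]
of $K_Y^f$ over an identity of $I$. The pull-back of $H_m$ to $\ol A'$ maps isomorphically to $H_{m'}$ by \ref{SUPP}(a,b). We claim:
\begin{equation}\label{BC}
\text{if } A'=A\times_TT',\text{ then }t^*(\Lambda E)_m\to(\Lambda E)_{m'}\text{ is invertible.}
\end{equation}
Let $H''$ be the pull-back of $H_m$ to $\ol A''=\ol A\times_TT'$. It has support in $A'\subset\ol A''$. The morphism $r\colon\ol A'\to\ol A''$ is proper, and it is an isomorphism over $A'$ because $A\times_{\ol A}\ol A'=A'$. By (F4), the morphism in (\ref{BC}) is the direct image on $T'$ of the unit $H''\to r_*r^*H''$. Both sides of the unit have support in $A'$ by \ref{SUPP}(b,c), and it is invertible over $A'$ by (F5). This proves (\ref{BC}).

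In particular $\Lambda E$ inverts the morphisms in the fibers of $q$. By Corollary~\ref{ALLCOMP} we get $\Lambda E\cong q^*F$ for $F=q_!\Lambda E$. Every morphism of $K_Y$ lifts to $K_Y^f$, so (\ref{BC}) gives (G1). For (G2), choose a compactification $\ol A$ of $A\to T'$. It is also one of $A\to T$, and both sides of (G2) are the direct image of the same object on $\ol A$. In the situation of (G3), $H_m$ has support in $A\subset p^{-1}U$, so \ref{SUPP}(c) applies.

\smallskip
{\em Step 3: $e^*q_!\Lambda E\cong E$, naturally in $E$.} The trivial compactifications lift $e$ to a functor $\tilde e\colon I\to K_Y^f$ along which $g$, $\iota$ and $p$ become identities. By Step 2, $e^*q_!\Lambda E\cong\tilde e^*\Lambda E\cong E$.
\end{proof}

\section{Relative Kan extensions}

\begin{PROP}\label{KAN}
For $\alpha\colon I\to J$ and $X\in\SSS^{\cor}(J)$, the functor $K(\alpha)_!$ preserves good objects. With $\alpha_!:=K(\alpha)_!$, axioms (FDer3 left) and (FDer4 left) hold for $\EE$.
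\end{PROP}
\begin{proof}
First let $J=\cdot$. Then $K_{\alpha^*X}=I\times K_X$, and $K(\alpha)_!$ is the homotopy colimit over $I$, formed at each object of $K_X$. It preserves good objects, because $t^*$, $p_*$ and $\iota_\sharp\iota^*$ are computed point-wise on constant diagrams and commute with homotopy colimits (Lemma~\ref{SHARP} and (F3)).

In general, consider for $j\in J$ the exchange morphism
\[ \hocolim_{I_{/j}}X(\mu)_\bullet\sigma^*F\ \longrightarrow\ K(j)^*K(\alpha)_!F \]
in $\DD(K_{X_j})_\tau$. By (FDer4 left) for $\DD$, its value at $c$ is the morphism of homotopy colimits induced by
\[ I_{/j}\to(K_{\alpha^*X})_{/(j,c)},\qquad(i,\ \nu\colon\alpha i\to j)\mapsto(i,c\circ X(\nu)). \]
Since the morphisms (\ref{CART}) are Cartesian, this functor is right adjoint to the projection, hence final. So the exchange morphism is invertible. Goodness is a condition on each $K_{X_j}$ separately, so $K(\alpha)_!F$ is good by the first case.
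\end{proof}

\begin{LEMMA}\label{GEN}
If $\DD$ has stable, perfectly generated fibers, then every $\EE(I)_X$ is a perfectly generated triangulated category.
\end{LEMMA}
\begin{proof}
The functors in (G1--G3) commute with homotopy colimits. So the good objects form a triangulated subcategory of $\DD(K_X)_\tau$ closed under coproducts. By Lemma~\ref{KEY}, $\EE(\cdot)_{X_i}\simeq\cD_{X_i}$ has a set $\mathcal G_i$ of perfect generators. The functors $i^*$ preserve coproducts and jointly detect zero objects. By adjunction the objects $i_!G$, for $i\in I$ and $G\in\mathcal G_i$, are perfect generators.
\end{proof}

\begin{PAR}\label{PHI}
Let $\Phi\colon\cS'\to\cS$ be a functor between small categories with compactifications that preserves fiber products, proper morphisms and embeddings. The pull-back of $\DD$ along $\Phi$ is a fibered derivator satisfying (F1--F6). Let $K'_X$ and $\EE'$ be the results of our construction for it. Applying $\Phi$ to correspondences defines
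\[ u\colon K'_X\to K_{\Phi X}. \]
Restriction along $u$ preserves good objects. It commutes with the functors $\xi_\bullet$ and $\alpha^*$, with the morphisms $\EE(\mu)$, and with homotopy colimits.
\end{PAR}

\begin{PROP}\label{CHANGE}
If $\DD$ has stable, perfectly generated fibers, then $u^*\colon\EE(I)_{\Phi X}\to\EE'(I)_X$ is an equivalence.
\end{PROP}
\begin{proof}
For $I=\cdot$ this follows from Lemma~\ref{KEY}, since $ue=e$. In general $u^*$ has a right adjoint $R$ by Lemma~\ref{GEN} and Brown representability. By (FDer4 left), $u^*$ commutes with $i_!$ for all $i\in I$. Hence $R$ commutes with $i^*$. The unit and counit therefore restrict at each $i$ to the unit and counit for $I=\cdot$, and are invertible by (Der2).
\end{proof}

\section{The construction (multi-case)}\label{SMULTI}

In this section the hypothesis on the fibers is used only through the conclusion of Proposition~\ref{CHANGE}.

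\begin{PAR}
For $n\ge0$, the category $\cS^n$ has compactifications, defined componentwise, and the product $\Phi\colon\cS^n\to\cS$ is a functor as in \ref{PHI}. For $X_1,\dots,X_n\in\SSS^{\cor}(I)$ it gives
\[ u\colon K_{X_1}\times_I\dots\times_IK_{X_n}\to K_{\prod X_k},\qquad(i,c_1,\dots,c_n)\mapsto(i,c_1\times\dots\times c_n). \]
An {\bf exterior product} of objects $F_k\in\EE(I)_{X_k}$ is an object $P\in\EE(I)_{\prod X_k}$ together with a coCartesian multimorphism of $\DD$
\[ \phi\colon\pr_1^*F_1,\dots,\pr_n^*F_n\to u^*P \]
over the projections $\prod T_l\to T_k$.
\end{PAR}

\begin{LEMMA}\label{PRODUCT}
Exterior products exist. Given exterior products $(P,\phi)$ of $(F_k)$ and $(P',\phi')$ of $(F'_k)$, and morphisms $\psi_k\colon F_k\to F_k'$, there is a unique morphism $\boxtimes\psi_k\colon P\to P'$ with
\[ u^*(\boxtimes\psi_k)\circ\phi=\phi'\circ(\pr_k^*\psi_k)_k. \]
In particular, exterior products are unique up to unique isomorphism.
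\end{LEMMA}
\begin{proof}
By Proposition~\ref{CHANGE} it suffices to show that the target of a coCartesian multimorphism out of $(\pr_k^*F_k)_k$ is good with respect to $\cS^n$. Its values are the tensor products of the pull-backs of the $F_k(A_k,T_k)$ to $\prod T_l$. Condition (G1) holds because pull-back commutes with $\otimes$. Condition (G2) can be checked one component at a time, and then follows from (F4) and (F4m). Condition (G3) follows from \ref{SUPP}(b,d).
\end{proof}

\begin{PAR}\label{OPS}
Let $P$ be an exterior product of $(F_k)$. We get new exterior products as follows.
\begin{itemize}
\item[(P1)] $\alpha^*P$ is an exterior product of $(\alpha^*F_k)$: restrict $\phi$ along $\prod K(\alpha)$.
\item[(P2)] For $\xi_k\colon X_k\to Y_k$, the object $(\prod\xi_k)_\bullet P$ is an exterior product of $(\xi_{k,\bullet}F_k)$: restrict $\phi$ along $\prod K(\xi_k)$ and use $u\circ\prod K(\xi_k)=K(\prod\xi_k)\circ u$. This is natural for isomorphisms of the $\xi_k$.
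\item[(P3)] If each $(F_k,\phi_k)$ is an exterior product of $(F_{kl})_l$, then $P$ is an exterior product of $(F_{kl})_{k,l}$: restrict $\phi$ and the $\phi_k$ to the fiber product of all $K_{X_{kl}}$, and compose them. Also, $(F,\id)$ is an exterior product of the single object $F$.
\item[(P4)] If $\DD$ is symmetric, $P$ is an exterior product of any permutation of $(F_k)$: permute the inputs of $\phi$.
\end{itemize}
These operations only restrict, compose and permute multimorphisms of $\DD$. Since $\DD$ is a $2$-functor into (symmetric) multicategories, the operations commute with each other, and (P3) is associative and unital. They also preserve the equation which characterizes $\boxtimes\psi_k$. In particular,
\begin{equation}\label{RULES}
\begin{gathered}
\boxtimes(\psi'_k\psi_k)=(\boxtimes\psi'_k)\circ(\boxtimes\psi_k),\qquad
({\textstyle\prod\xi_k})_\bullet(\boxtimes\psi_k)=\boxtimes(\xi_{k,\bullet}\psi_k),\\
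\boxtimes_k(\boxtimes_l\psi_{kl})=\boxtimes_{k,l}\psi_{kl}.
\end{gathered}
\end{equation}
\end{PAR}

\begin{DEF}
A multimorphism $(X_1,F_1),\dots,(X_n,F_n)\to(Y,G)$ in $\EE(I)$ is a pair
\[ \xi\colon{\textstyle\prod X_k}\to Y,\qquad\psi\colon\xi_\bullet P\to G, \]
where $P$ is an exterior product of $(F_k)$. Different choices of $P$ are identified along the unique isomorphism between them. The $2$-morphisms are as in \ref{UNARY}. Composition is defined, using (P2) and (P3), by
\[ (\eta,\chi)\circ(\xi_k,\psi_k)_k:=\bigl(\eta\circ{\textstyle\prod\xi_k},\ \chi\circ\eta_\bullet(\boxtimes\psi_k)\bigr). \]
The functors $\alpha^*$ are defined by (P1), and the action of the symmetric groups by (P4).
\end{DEF}

\begin{PROP}\label{LEFT}
$\EE\to\SSS^{\cor}$ is a (symmetric) left fibered multiderivator.
\end{PROP}
\begin{proof}
Associativity of composition amounts to the equation
\[ \boxtimes_k\bigl(\chi_k\circ\eta_{k,\bullet}(\boxtimes_l\psi_{kl})\bigr)=(\boxtimes_k\chi_k)\circ({\textstyle\prod\eta_k})_\bullet(\boxtimes_{k,l}\psi_{kl}), \]
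which follows from (\ref{RULES}). By \ref{OPS}, composition is unital and compatible with $2$-morphisms, permutations and the $\alpha^*$. No exterior products were chosen, so $\alpha^*$ is strictly functorial in $\alpha$.

Next let $\mu\colon\alpha\Rightarrow\beta$. Every multimorphism is the composite of a unary one and one of the form $(\id,\id_P)$. Pseudo-naturality of $\EE(\mu)$ for the former was shown in \ref{UNARY}. For the latter it says that $\EE(\mu)_P=\boxtimes\,\EE(\mu)_{F_k}$. The transformations $K(\mu)$ of the $X_k$ form a natural transformation $\nu$ of functors to the fiber product of the $K_{X_k}$, and $u$ carries $\nu$ to the transformation $K(\mu)$ of $\prod X_k$. The required equation is thus the naturality of $\DD(\nu)$ with respect to $\phi$.

The multimorphisms over $\xi$ are corepresented by $\xi_\bullet(F_1,\dots,F_n):=\xi_\bullet P$. Those with invertible $\psi$ are stable under composition and under all $\alpha^*$, and $2$-morphisms of the base lift uniquely. This gives (FDer0 left). Axioms (Der1--2) and (FDer3--4 left) follow from \ref{UNARY} and Proposition~\ref{KAN}.

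If $\alpha$ is an opfibration, the inclusion $I_j\to I_{/j}$ of a fiber is a right adjoint, so $j^*\alpha_!$ is the homotopy colimit over $I_j$. This reduces (FDer5 left) to $J=\cdot$. We must therefore show that $\xi_\bullet P$ commutes with homotopy colimits in each $F_k$. The restriction functors $\xi_\bullet$, $\pr_k^*$ and $u^*$ commute with them, and $u^*$ is conservative on good objects. So the claim follows from (FDer5 left) for $\DD$.
\end{proof}

\section{Conclusion}

Write $f_!$ for the push-forward of $\EE$ along $(A=A\xrightarrow{f}T)$, and $f^!$ for its right adjoint.

\begin{MAIN}\label{MAINTHM}
Let $\cS$ be a category with compactifications, not necessarily small. Let $\DD\to\SSS^{\op}$ be as in \ref{AXIOMS}, with stable, perfectly generated fibers. There is a natural (symmetric) derivator six-functor-formalism $\EE\to\SSS^{\cor}$ with domain $\Cat$ whose pull-back to $\SSS^{\op}$ is equivalent to $\DD$. There are canonical isomorphisms $p_!\cong p_*$ for proper $p$, and $\iota_!\cong\iota_\sharp$, $\iota^!\cong\iota^*$ for embeddings $\iota$.
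\end{MAIN}
\begin{proof}
In Steps 1--3, $\cS$ is small and $\EE$ is the left fibered multiderivator of Proposition~\ref{LEFT}.

\smallskip
{\em Step 1: The right axioms.} The functors $\alpha^*$, and the $\xi_\bullet$ in each slot, commute with homotopy colimits; for $\xi_\bullet$ apply (FDer5 left) to projections $C\times I\to I$. So they are exact and preserve coproducts. By Lemma~\ref{GEN} and Brown representability they have right adjoints. The commutation in (FDer0 right) is adjoint to (FDer5 left), and (FDer5 right) is adjoint to the commutation in (FDer0 left). The morphism in (FDer4 right) is adjoint to
\[ \sigma_!X(\mu)_\bullet\rho^*\to\alpha^*j_!, \]
where $\sigma\colon j\backslash\alpha\to I$ and $\rho\colon j\backslash\alpha\to\cdot$ are the projections and $\mu\colon j\rho\Rightarrow\alpha\sigma$. The functor $\sigma$ is an opfibration with discrete fibers $\Hom(j,\alpha i)$. So at $i\in I$, (FDer4 left) identifies this morphism with the identity of $\coprod_{\nu\colon j\to\alpha i}X(\nu)_\bullet$.

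\smallskip
{\em Step 2: The pull-back to $\SSS^{\op}$.} For a morphism $g\colon Z\to Y$ of diagrams $I\to\cS^{\op}$, the triples $(\id,g_i,\id)$ form a natural transformation $\epsilon_g\colon e\Rightarrow K([g])\,e$. Send an object $(Y,F)$ to $e^*F$. For $g\colon Z\to\prod Y_k$, send a multimorphism $([g],\psi)$ to
\[ e^*F_1,\dots,e^*F_n\xrightarrow{\ (e,\dots,e)^*\phi\ }e^*P\xrightarrow{\ \DD(\epsilon_g)\ }e^*[g]_\bullet P\xrightarrow{\ e^*\psi\ }e^*G. \]
This commutes with permutations and with the $\alpha^*$. It respects composition, because the $\epsilon_g$ are compatible with composition of the $g$, and $u$ carries $(\epsilon_{g_k})_k$ to $\epsilon_{\prod g_k}$. It carries $\EE(\mu)$ to $\DD(\mu)$, because
\[ (\mu_i,\id,\id)\circ(\id,Y(\mu_i),\id)=e(\mu_i). \]
So we have a strict morphism over $\SSS^{\op}$ from the pull-back of $\EE$ to $\DD$. It preserves coCartesian multimorphisms, since $\DD(\epsilon_g)$ is coCartesian by (G1). It is an equivalence on fibers by Lemma~\ref{KEY}. Hence it is an equivalence.

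\smallskip
{\em Step 3: The functors $f_!$.} Identify $F\in\EE(\cdot)_A$ with $e^*F=F(A,A)\in\cD_A$. For $f\colon A\to T$, the object $f_!F$ is then identified with $F(A,T)$. If $f$ is proper, (G2) gives $F(A,T)\cong f_*F(A,A)$. If $f$ is an embedding, (G1) and (G3) give $F(A,T)\cong f_\sharp F(A,A)$, and so $f^!\cong f^*$ by adjunction.

\smallskip
{\em Step 4: Large $\cS$.} Consider the small full subcategories $\cS'\subset\cS$ that are closed under finite limits and contain a compactification of each of their morphisms. Every set of objects lies in one, by closing it up countably many times. Steps 1--3 give formalisms $\EE_{\cS'}$. For $\cS'\subset\cS''$, the functors $u^*$ of \ref{PHI} preserve exterior products and commute with $e^*$. They form a strict morphism from the part of $\EE_{\cS''}$ over $\cS'$ to $\EE_{\cS'}$. These morphisms are transitive, and they are equivalences by Proposition~\ref{CHANGE}. So an object of $\EE_{\cS'}(I)$ extends to each larger $\cS''$, uniquely up to unique isomorphism.

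Let an object of $\EE(I)$ be a subcategory $\cS'$ together with an object of $\EE_{\cS'}(I)$. Let a multimorphism over $\xi$ be one between extensions to an $\cS''$ containing all the data. Different choices are identified along $u^*$ and the unique isomorphisms. The part of $\EE$ over any $\cS'$ is equivalent to $\EE_{\cS'}$. Each instance of an axiom, or of an assertion of the theorem, involves only a set of objects of $\cS$. Hence it holds for $\EE$.

\smallskip
Finally, the construction is natural. A morphism $\DD_1\to\DD_2$ that preserves coCartesian multimorphisms, proper direct images and supports also preserves good objects and exterior products, and so induces a morphism $\EE_1\to\EE_2$.
\end{proof}

\appendix
\section{Fibers that are not stable}\label{APP}

Apart from the right adjoints in Step 1, we used the hypothesis on the fibers only through Proposition~\ref{CHANGE}. Here we prove that proposition for every $\DD$ as in \ref{AXIOMS}. It follows that every such $\DD$ extends to a (symmetric) left fibered multiderivator over $\SSS^{\cor}$ with domain $\Cat$, in which $p_!\cong p_*$ and $\iota_!\cong\iota_\sharp$.

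\begin{LEMMA}\label{SHARP2}
Let $\iota\colon V\to\ol V$ be a point-wise embedding of diagrams on $M$, and let $H\in\DD(M)_V$. Assume that $\ol V(\mu)^*\iota_{l,\sharp}H_l$ has support in $V_m$ for every $\mu\colon l\to m$. Then $\iota_\sharp H$ is computed point-wise.
\end{LEMMA}
\begin{proof}
By (F2) the counit $\iota^*\iota_*\to\id$ is point-wise invertible, so $\id\cong\iota^*\iota_\sharp$ by adjunction. It remains to show that $(\iota_\sharp H)_m$ has support in $V_m$. Right Kan extension along the discrete fibration $M_{/m}\to M$ is given by products, so it commutes with $\iota^*$. Hence restriction to $M_{/m}$ commutes with $\iota_\sharp$, and we may assume that $m$ is a final object.

Let $w\colon W\to\ol V_m$ be the base change of $\iota$ to the constant diagram $\ol V_m$, and let $H'$ be the pull-back of $H$ to $W$. The adjoint of (F5) gives $(\iota_\sharp H)_m\cong(w_\sharp H')_m$. The embedding $\kappa\colon V_m\to W$ of the constant diagram has Cartesian naturality squares, and $H'$ has point-wise support in $V_m$ by assumption. So $H'\cong\kappa_\sharp\kappa^*H'$ by Lemma~\ref{SHARP}. Thus $w_\sharp H'\cong(w\kappa)_\sharp\kappa^*H'$, and the same lemma applies to the constant embedding $w\kappa$.
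\end{proof}

\begin{PROP}
Proposition~\ref{CHANGE} holds without any hypothesis on the fibers.
\end{PROP}
\begin{proof}
We omit $\Phi$ from the notation. Let $M$ be the category of data
\[ m=\bigl(i;\ X_i\leftarrow A\to T\xleftarrow{\ g\ }V\xrightarrow{\ \iota\ }\ol V\xrightarrow{\ p\ }U;\ Z\bigr). \]
Here $\rho(m):=(i,A,T)$ is an object of $K'_X$ and the rest lies in $\cS$. We require that $\iota$ be an embedding, $p$ be proper, and $Z\to V$ be an embedding through which $B:=A\times_TV\to V$ factors. A morphism $m\to m'$ is a morphism of $K'_X$ with compatible morphisms $V'\to V$, $\ol V'\to\ol V$, $U'\to U$, such that the preimage of $Z$ in $\ol V'$ is contained in $Z'$. Then $B\times_VV'=B\times_{\ol V}\ol V'$, and this object is proper over $B\times_UU'$. So $(B,V)$, $(B,\ol V)$ and $(B,U)$ define functors $q_0,q_1,q\colon M\to K_X$. There are natural transformations $u\rho\Rightarrow q_0\Leftarrow q_1\Leftarrow q$.

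\smallskip
{\em Step 1: If $I=\cdot$ and $X=S$, then $q^*$ is fully faithful.} Define $s\colon K_S^f\to M$ by
\[ (B,\ol B,U)\mapsto(S=S=S\leftarrow B\to\ol B\to U;\ B). \]
Then $qs$ is the projection, so $(qs)^*$ is fully faithful. Apply Corollary~\ref{ALLCOMP} three times to obtain $r\colon\widetilde M\to M$ with $r^*$ fully faithful: adjoin a compactification $\ol A$ of $A\to T$ in $\cS'$, then a compactification $W$ of $B\to\ol A\times_TV$, and then a compactification $\ol W$ of $W\to\ol V$. Lemma~\ref{GEOM} gives $B=A\times_{\ol A}W$ and $W=V\times_{\ol V}\ol W$, and, for a morphism of $\widetilde M$, also $A'=A\times_{\ol A}\ol A'$. The preimage of $B$ in $\ol W'$ lies over $Z'\subset V'$, hence in $W'$, and so equals $A\times_{\ol A}W'=B'$. The following are therefore functors $\widetilde M\to M$:
\begin{align*}
r_1&=(S\leftarrow A\to\ol A\leftarrow W\to\ol W\to U;\ Z\times_VW),\\
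r_2&=(S\leftarrow A\to\ol A\leftarrow W\to\ol W\to U;\ B),\\
r_3&=(S\leftarrow A=A\leftarrow B\to\ol W\to U;\ B),\\
r_4&=(S=S=S\leftarrow B\to\ol W\to U;\ B).
\end{align*}
The given morphisms define natural transformations $r\Rightarrow r_1\Leftarrow r_2\Rightarrow r_3\Leftarrow r_4$, all of which $q$ maps to the identity of $(B,U)$. So every $\psi\colon q^*F\to q^*F'$ satisfies $r^*\psi=r_4^*\psi$. Since $r_4$ factors through $s$ and $r^*$ is faithful, $\psi$ is determined by $s^*\psi$. As $(qs)^*$ is fully faithful, so is $q^*$.

\smallskip
{\em Step 2: The inverse of $u^*$.} For general $I$, the functor $M\to I$ is a fibration; its Cartesian morphisms change only $(i,A)$, as in (\ref{CART}). The functor $q$ preserves them. For $k\in K_{X_i}$, the inclusion $k\backslash(q|_{M_i})\to k\backslash q$ is thus a left adjoint. Hence $q_*$ commutes with restriction to the fibers over $I$, and $\id\cong q_*q^*$ by Step 1.

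Put $\Lambda=p_*\iota_\sharp g^*\rho^*$, and let $G\in\EE'(I)_X$. By Lemma~\ref{KEY}, $i^*G\cong u^*F_i$ with $F_i$ good. So
\[ \iota_{m,\sharp}(g^*\rho^*G)_m\cong F_i(B,\ol V) \]
has support in $Z$, and Lemma~\ref{SHARP2} shows that $\Lambda G$ is computed point-wise. The isomorphisms in Step 1 of the proof of Lemma~\ref{KEY}, with $u\rho$ in place of $e\pi q$, now give $\Lambda u^*F\cong q^*F$ for good $F$. Hence $q_*\Lambda u^*\cong\id$.

Applying this over each $i$ shows that $\Lambda G$ restricts to $q^*F_i$ on $M_i$. So $q_*\Lambda G$ is good, and $q^*q_*\Lambda G\cong\Lambda G$. Finally $u=q\tilde u$, where $\tilde u$ sets $V=\ol V=U=Z=T$. Therefore $u^*q_*\Lambda G\cong\tilde u^*\Lambda G\cong G$.
\end{proof}

\end{document}
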